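# The effective scalar of hot Yang-Mills theories at all wavelengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Verschelde and Zakharov proposed that the Yang-Mills plasma contains an exotic, possibly superfluid, liquid described by a massless scalar near the horizon of the dual geometry. We derive the propagator of this scalar in Witten's model, with a Dirichlet wall at any distance from the horizon and without a gradient expansion. At all momenta and imaginary frequencies, its inverse equals that of an ideal liquid up to a factor between $1$ and $1+4\Delta$, where $\Delta$ measures the distance to the horizon. The underlying inequality proves mode stability of the sound channel in any dimension. The same estimates show that signals leave the light cone of the wall at every finite $\Delta$, contrary to earlier expectations. On the lattice, reflection positivity excludes the static pole that a superfluid component would produce.

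## 1. Introduction

Pure Yang-Mills theory has no fundamental scalars, but its plasma might have an effective one. Verschelde and Zakharov [1] proposed such a scalar on the basis of lattice data and of Witten's dual model [2]. They approximated the thermal horizon by a Rindler horizon and identified the non-perturbative component of the plasma with the liquid of Ref. [3],

$$
L=p\sqrt{-(\partial\phi)^2},\qquad \phi_{\rm equilibrium}=t,\qquad T_{ab}=(0,p,p,p). \tag{1}
$$

They also suggested that this component could be superfluid. The argument is heuristic and keeps only the lowest order in gradients. It leaves open how accurate (1) is, whether the liquid is stable, and whether Yang-Mills theory allows a superfluid at all.

On the gravity side, the liquid lives on a wall with fixed induced metric. Its gradient expansion has been studied both in Rindler space and at a general wall position, see [3–5]. Much less is known beyond this expansion. Marolf and Rangamani [6] used WKB and numerical methods. They argued that the black brane with a wall is causal at high frequencies, except in three bulk dimensions and in the Rindler limit, and they left a proof of stability open. Andrade, Kelly, Marolf and Santos [7] found the exact boundary condition and, by analytic and numerical arguments, no instability for flat walls.

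Our main result concerns the exact inverse propagator $D(s,q)$ of the scalar, at momentum $q$ and imaginary frequency $s$. In Witten's model,

$$
s^2+c_s^2q^2\ \le\ D(s,q)\ \le\ (1+4\Delta)\,(s^2+c_s^2q^2),\qquad \Delta=(u_c/u_T)^3-1 . \tag{2}
$$

Here $u_c$ and $u_T$ are the positions of the wall and the horizon, and $c_s$ is the thermodynamic speed of sound. There is no restriction on $s>0$, $q>0$ or $\Delta>0$.

The paper has three parts. We begin with the lattice, where the superfluid interpretation can be excluded. We then construct the scalar in the dual model and prove that its energy is positive. In the last part we derive (2) and its consequences for the exotic liquid.

## 2. Massless exchange on the lattice

### 2.1 Signature of superfluidity

Let $\chi_{ij}(\mathbf q)$ be the static susceptibility of the momentum density $T^{0i}$. In a two-component liquid, see [8],

$$
\chi_{ij}\ \to\ h_n\,\delta_{ij}+h_s\,\frac{q_iq_j}{q^2}\qquad(q\to0), \tag{3}
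$$

where $h_s=\mu\rho_s>0$ is the enthalpy density of the superfluid. The Lagrangian (1) gives a pole of the same sign, with $h_s=p$. This pole was proposed in [9] as the decisive lattice test of the two-component picture.

The operator $T^{0i}$ contains one electric field and acquires a factor $i$ in Euclidean space. Hence $\chi_{11}=-\tilde G$ up to a contact term, where $\tilde G$ is the Fourier transform of

$$
G(\mathbf x)=\frac1{N_\tau}\langle J(\mathbf x)J(0)\rangle_{\rm conn},\qquad J(\mathbf x)=\sum_\tau T_{\tau1}(\tau,\mathbf x).
$$

A superfluid therefore requires

$$
\tilde G(\mathbf q)=g_0-h_s\,q_1^2/q^2+o(1),\qquad h_s>0 . \tag{4}
$$

### 2.2 Sign of the pole

Consider $SU(N)$ theory with the Wilson action, at any $N$, $N_\tau$ and $\beta\ge0$. Take any infinite-volume limit of periodic boxes of even size. This state is translation invariant and reflection positive in the planes $x_3\in\frac12\mathbb Z$, see [10].

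We need only that $J$ is real, bounded, gauge invariant and even under $x_3\to-x_3$, and that it depends on links within a fixed spatial distance $\ell$. The usual clover operator qualifies.

*If $\tilde G$ has the small-momentum form (4), then $h_s\le0$. The superfluid pole cannot occur at any coupling or temperature.*

The reason is visible in coordinate space. The pole corresponds to a tail $G(0,0,x_3)\simeq-h_s/4\pi|x_3|^3$, while reflection positivity makes this function non-negative. The following proof needs no assumption about derivatives of the remainder in (4).

By Bochner's theorem, $G(\mathbf x)=\int e^{i\mathbf q\mathbf x}dm(\mathbf q)$ with a finite positive measure $m$. Near $\mathbf q=0$ we have $dm=\tilde G\,d^3q/(2\pi)^3$. Choose a continuous $\varphi\ge0$, not identically zero, supported in $1\le|p_\perp|\le2$. For small $\lambda$ put

$$
g_j=\int\varphi(q_\perp/\lambda)\,e^{iq_3j}\,dm(\mathbf q).
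$$

Apply reflection positivity in the plane $x_3=j/2$ to finite sums $\sum a(x_\perp)[J(x_\perp,0)-\langle J\rangle]$, and approximate $\varphi(q_\perp/\lambda)$ uniformly by functions $|\hat a|^2$. This gives $g_j\ge0$ for $|j|>2\ell$. Also, each $g_j$ tends to zero as $\lambda\to0$, because $m\{0<|q_\perp|\le2\lambda\}\to0$.

Next take a nonzero, real, even $\eta\in C_c^\infty(\mathbb R)$ and set $b=-(\eta*\eta)''$. Its Fourier transform is $\hat b(x)=x^2\hat\eta(x)^2\ge0$. Poisson summation gives

$$
\lambda^{-2}\sum_j\hat b(\lambda j)\,g_j=2\pi\lambda^{-3}\int\varphi(q_\perp/\lambda)\,b(q_3/\lambda)\,dm(\mathbf q). \tag{5}
$$

On the left, the terms with $|j|\le2\ell$ vanish as $\lambda\to0$, and the others are non-negative. On the right, $g_0$ drops out because $\int b=0$. The limit of the right-hand side is

$$
-\frac{h_s}{(2\pi)^2}\int d^2p_\perp\,\varphi(p_\perp)\,\frac{p_1^2}{2|p_\perp|}\int dx\,\hat b(x)\,e^{-|p_\perp||x|}.
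$$

The integral is strictly positive, so $h_s\le0$.

Note that this does not exclude every massless 3d scalar, nor a pole of the opposite sign. It excludes the sign required by (1) and by two-fluid hydrodynamics.

## 3. The scalar in the dual model

### 3.1 Geometry with a wall

The high-temperature background of [2] lifts to an $AdS_7$ black brane times $S^4$. We study perturbations of the seven-dimensional metric, which include the dilaton and the radius of the $x_4$ circle. It costs nothing to keep the number $n\ge2$ of flat directions general:

$$
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\mathbf x_n^2,\qquad f=r^2-r^{1-n},\qquad 1<r\le r_c . \tag{6}
$$

Witten's model has $n=5$ and $r^2=u/u_T$. We set $8\pi G$ and the AdS radius to one. Subscripts $h$ and $c$ denote values at the horizon and at the wall. Define

$$
\Delta=r_c^{n+1}-1,\qquad v^2=\frac{f_c}{r_c^2}=\frac{\Delta}{1+\Delta},\qquad \gamma=\frac{n+1}{2n\Delta}.
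$$

The Brown-York tensor $T^\mu_\nu=(K-n)\delta^\mu_\nu-K^\mu_\nu$ gives the known equation of state [4],

$$
\epsilon=n(1-v),\qquad \epsilon+p=nv\gamma,\qquad c_s^2=\frac{dp}{d\epsilon}=\frac1n+\gamma . \tag{7}
$$

Potential flows of the corresponding ideal liquid are described by $L=p(T)$, with $T=\sqrt{-(\partial\phi)^2}$. The local temperature is $T=(n+1)/4\pi r_cv$. As $\Delta\to0$ we have $p\simeq2\pi T$ and $\epsilon/p\to0$, which is (1).

### 3.2 Equations of the sound channel

Consider scalar perturbations proportional to $e^{i\mathbf k\mathbf x}$, with $k\ne0$. The following functions will be convenient:

$$
y=\frac{rf'}2-f=\frac{n+1}2\,r^{1-n},\qquad H=k^2+ny,\qquad z=\frac yH,\qquad w=\frac{(n-1)\,ry}{H^2}.
$$

They satisfy $0<z<1/n$ and $z'=-k^2w/r^2$.

As in [7], we use the three scalar gauge functions to remove $h_{ij}$ and $h_{ti}$. The perturbation becomes

$$
\delta(ds^2)=-2fA\,dt^2+2B\,dt\,dr+\frac{2C}f\,dr^2+2\,\partial_i\alpha\,dx^idr .
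$$

The gauge functions vanish on the wall if only $h_{tt}$ is perturbed there. The entire boundary condition is therefore $A(r_c)=A_0$, where $A_0$ is an external gravitational potential. The undisturbed wall has $A_0=0$.

The extrinsic curvature of the surfaces of constant $r$ changes by

$$
\delta K^t_t=\sqrt f\,\kappa,\qquad
\delta K^i_j=-\sqrt f\Big(\frac Cr\,\delta^i_j+\frac{\partial_i\partial_j\alpha}{r^2}\Big),\qquad
\delta K_{ti}=-\frac{\sqrt f}2\,\partial_i(B+\dot\alpha),
$$

where $\kappa=A'+\dot B/f-Cf'/2f$. Their Ricci tensor has $R_{ij}=-\partial_i\partial_jA$ and trace $2k^2A/r^2$. Put $\psi=\alpha-nrC/k^2$, so that $\delta K^i_i=\sqrt f\,k^2\psi/r^2$. The $tt$, $rt$, $ri$, $rr$ and traceless $ij$ Einstein equations are, in this order,

$$
\begin{aligned}
HC&=k^2\big[f\psi'+(y+nf)\psi/r\big],\\
B+\dot\alpha&=2\dot\psi,\\
f\kappa&=\ddot\psi+\big[(n-1)fC-yA\big]/r,\\
k^2A&=nrf\kappa+k^2(y+nf)\psi/r,\\
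r^{n-2}(A+C)&=(r^{n-2}f\alpha)' .
\end{aligned} \tag{8}
$$

Introduce $\Psi=r^{n-2}f\psi$. The first equation, the definition of $\psi$, and the elimination of $\kappa$ between the third and fourth equations give

$$
\begin{aligned}
r^{n-2}fC&=\frac{k^2}H\Big(f\Psi'-\frac yr\Psi\Big),\qquad\quad r^{n-2}f\alpha=\frac{k^2\Psi+nrf\Psi'}H,\\
r^{n-2}fHA&=nr\ddot\Psi+\frac{k^2(y+nf)}r\Psi+\frac{n(n-1)k^2f}H\Big(f\Psi'-\frac yr\Psi\Big).
\end{aligned} \tag{9}
$$

Substituting (9) into the last of equations (8), and using $H'=-n(n-1)y/r$, we get

$$
\frac wf\,\ddot\Psi=(wf\Psi')'+U'\Psi,\qquad U=z-(n-1)z^2 . \tag{10}
$$

The condition $A(r_c)=A_0$ becomes

$$
M\ddot\Psi_c+(wf\Psi')_c+(U_c+\gamma z_c)\Psi_c=\frac{n+1}{2nk^2}A_0,\qquad M=\frac{z_c}{k^2v^2}. \tag{11}
$$

These equations are known in other variables. The field $\sqrt w\,\Psi$ is proportional to the Kodama-Ishibashi master field [11], see also [12]. At $A_0=0$, condition (11) agrees with Eqs. (2.42)–(2.44) of [7]. Conversely, every solution of (10) gives a solution of the Einstein equations through (9), see [7, 11].

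We also need the behaviour at the horizon. The field $\Psi$ is a combination of $h^r{}_i$ and $h^{rr}$ with smooth coefficients. Removing $h_{ij}$ preserves smoothness across the future horizon, and the remaining shift of $t$ changes neither component. A regular mode of frequency $\omega$ therefore has the form

$$
\Psi=e^{-i\omega t+i\omega\zeta}\times(\text{smooth function of }r),\qquad \zeta=\int_r^{r_c}\frac{dr}f . \tag{12}
$$

### 3.3 Positivity of the energy

Equation (11) describes a scalar $\Psi_c$ on the wall, with its own inertia $M$, coupled to the bulk. It is the counterpart of the brane vibration in [1]. At $A_0=0$ the conserved energy is $\frac12\big(\|\dot\Psi\|^2+Q[\Psi]\big)$, where

$$
\begin{aligned}
\|\Psi\|^2&=\int_1^{r_c}\frac wf|\Psi|^2dr+M|\Psi_c|^2,\\
Q[\Psi]&=\int_1^{r_c}\big(wf|\Psi'|^2-U'|\Psi|^2\big)dr+(U_c+\gamma z_c)|\Psi_c|^2 .
\end{aligned} \tag{13}
$$

The difficulty is that $-U'$ is negative near the horizon when $n\ge3$ and $k$ is small. Nevertheless, *for all $n\ge2$, $k\neq0$ and $r_c>1$,*

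$$
Q[\Psi]\ \ge\ z_c(\gamma+\theta)|\Psi_c|^2+\frac\theta2\int_1^{r_c}|z'|\,|\Psi|^2dr,\qquad \theta=\frac{k^2+y_h}{k^2+ny_h}>\frac1n . \tag{14}
$$

The method is to complete a square, as in the $S$-deformation of [11]. What is new is the choice of the deformation. Since $\theta=1-(n-1)z_h$, we can write

$$
U=\theta z+\Sigma,\qquad \Sigma=(n-1)\,z\,(z_h-z).
$$

The function $\Sigma$ vanishes at the horizon. Integrating the term with $\Sigma'$ by parts gives

$$
Q=\int_1^{r_c}\Big[wf\Big|\Psi'+\frac{\Sigma\Psi}{wf}\Big|^2+\Big(\theta|z'|-\frac{\Sigma^2}{wf}\Big)|\Psi|^2\Big]dr+z_c(\gamma+\theta)|\Psi_c|^2 .
$$

It remains to bound $\Sigma^2$. For $r\ge1$,

$$
\frac{r^{n-1}-1}{n-1}\le\frac{r^{n+1}-1}{n+1}, \tag{15}
$$

which says that $y_h-y\le(n-1)f/2$. We also have $w|z'|=(n-1)^2k^2z^2/H^2$ and $z_h-z=k^2(y_h-y)/HH_h$. Hence

$$
\frac{\Sigma^2}{wf|z'|}=\frac{k^2(y_h-y)^2}{H_h^2\,f}\le\frac{(n-1)k^2y_h}{2H_h^2}\le\frac{k^2}{2H_h}\le\frac\theta2 .
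$$

This proves (14).

### 3.4 Stability

*At any wall position and any $k\ne0$, the sound channel has no nontrivial regular mode with $A_0=0$ and $\operatorname{Im}\omega\ge0$.*

Indeed, there are three cases.

- If $\operatorname{Im}\omega>0$, the function (12) decays at the horizon. Equations (10) and (11) give $Q[\Psi]=\omega^2\|\Psi\|^2$. By (14), $\omega^2>0$ unless $\Psi=0$, which is a contradiction.
- If $\omega=0$, the same integration gives $Q[\Psi]=0$, so $\Psi=0$.
- If $\omega$ is real and nonzero, the flux $\operatorname{Im}(wf\bar\Psi\Psi')$ is independent of $r$. It vanishes at the wall and equals $-\omega w_h|\Psi_h|^2$ at the horizon. The smooth factor in (12) thus vanishes at $r=1$. Its Frobenius exponents are $0$ and $2i\omega/(n+1)$, so it vanishes identically.

When $\Psi=0$, equations (8) and (9) give $A=B=C=\alpha=0$. The vector and tensor channels obey ordinary boundary conditions and are already known to be stable [7].

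The argument also works without the wall. For $n\ge3$ the solutions of (10) behave at infinity as $1$ and $r^{n-3}$, or $\log r$ when $n=3$. By (9), the condition $A(\infty)=0$ selects the bounded solution. For this solution $wf\Psi'=O(r^{2-n})$, and all the boundary terms above vanish.

Thus *the sound channel of the planar AdS black hole is mode stable in every bulk dimension $n+2\ge5$*. The analytic results of [11] for this channel covered only four bulk dimensions, and we do not know of a later proof.

## 4. Applications to the exotic liquid

### 4.1 Exact propagator

From now on time and momentum are measured on the wall, so that $q=k/r_c$. Take a source growing as $e^{st}$, with $s>0$. The regular solution of (10) minimizes the functional in

$$
D(s,q)=s^2+\frac{q^2}{z_c}\,\min_{\Psi_c=1}\Big\{Q[\Psi]+s^2f_c\int_1^{r_c}\frac wf|\Psi|^2dr\Big\}. \tag{16}
$$

After an integration by parts, the left-hand side of (11) equals $z_cD\Psi_c/q^2$. Thus $D$ is the inverse propagator of the wall scalar.

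The propagator is observable. The energy density changes by $\delta\epsilon=-\delta K^i_i=-k^2\Psi_c/(r_c^n\sqrt{f_c})$, and so

$$
\delta\epsilon=-\Big(\epsilon+p+\frac{q^2}{nv}\Big)\frac{q^2}{D(s,q)}\,A_0 . \tag{17}
$$

For the ideal liquid the term $q^2/nv$ is absent and $D=s^2+c_s^2q^2$.

There is also a spectral representation. In the variable $\zeta$, the weight $w$ is bounded above and away from zero, and $fU'$ is bounded. Hence $Q$ is a closed non-negative form on $H^1(0,\infty)$. This domain is dense in the Hilbert space $L^2\oplus\mathbb C$ with the norm (13). The extra component is the usual device for eigenvalue-dependent boundary conditions [13].

The source in (11) acts only on this component. The spectral theorem, applied to its unit vector, gives

$$
\frac1{D(s,q)}=\int\frac{d\sigma_q(\Omega)}{s^2+\Omega^2}, \tag{18}
$$

with a probability measure $\sigma_q$ on $\Omega\ge0$.

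### 4.2 Accuracy of the ideal liquid

*For all $s,q,\Delta>0$,*

$$
1\le\frac{D(s,q)}{s^2+c_s^2q^2}\le1+\Gamma_n\Delta,\qquad \Gamma_n=\frac{n(n-1)}{n+1}+\frac{n-1}{\sqrt{8(n+1)}} . \tag{19}
$$

Since $\Gamma_5=10/3+1/\sqrt3<4$, this contains (2).

The lower bound is immediate. Inserting (14) into (16) gives

$$
D\ge s^2+(\gamma+\theta)q^2, \tag{20}
$$

and $\gamma+\theta>c_s^2$.

For the upper bound, use the trial function $\Psi=\exp(-s\sqrt{f_c}\,\zeta)$. Then $d(\Psi^2)$ is a probability measure on $(1,r_c]$. The terms containing $U$ combine into $\int U\,d(\Psi^2)$, and $U\le z\le z_c(r_c/r)^{n-1}$. The gradient term and the term with $s^2$ are equal, and their sum is at most $s\sqrt{f_c}\max w$. Therefore

$$
D\le s^2+(\gamma+I)q^2+E\,qs, \tag{21}
$$

where

$$
I=\int\Big(\frac{r_c}r\Big)^{n-1}d(\Psi^2),\qquad E=(n-1)\,v\,\max_r\Big[\frac{rk}H\Big(\frac{r_c}r\Big)^{n-1}\Big].
$$

Consider $I$ first. By (15), $I\le1+\frac{n-1}{n+1}\Delta$. Using $c_s^2=(n+1+2\Delta)/2n\Delta$ and $n\ge2$, we find

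$$
\frac{\gamma+I-c_s^2}{c_s^2}\le(n-1)\Delta\;\frac{2+2n\Delta/(n+1)}{n+1+2\Delta}\le\frac{n(n-1)}{n+1}\,\Delta .
$$

For $E$, use $H\ge2k\sqrt{ny}$ and $r_c^{n-1}r^{(3-n)/2}\le1+\Delta$. This gives

$$
E\le\frac{(n-1)\,v\,(1+\Delta)}{\sqrt{2n(n+1)}} .
$$

Finally, $qs\le(s^2+c_s^2q^2)/2c_s$ and $1/c_s\le\sqrt n\,v$. Since $v^2(1+\Delta)=\Delta$,

$$
\frac{E\,qs}{s^2+c_s^2q^2}\le\frac{(n-1)\Delta}{\sqrt{8(n+1)}} .
$$

Adding the two estimates proves (19).

The power of $\Delta$ cannot be improved. For $s\to0$ and $q\to\infty$, inequality (20) forces a relative deviation of at least $2(n-1)\Delta/(n+1+2\Delta)$.

The bound also controls real frequencies. For a trial velocity $c$, put $x=\Omega^2/c^2q^2$. The identity $\frac{(x-1)^2}{x(x+1)}=1+\frac1x-\frac4{x+1}$ and Eq. (18) give

$$
\mathcal V_q(c)\equiv\int\frac{(x-1)^2}{x(x+1)}\,d\sigma_q=1+\frac{c^2q^2}{D(0^+,q)}-\frac{4c^2q^2}{D(cq,q)} . \tag{22}
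$$

By (19), $\mathcal V_q(c_s)\le2\Gamma_n\Delta$ at every $q$. Near the horizon, all but a fraction $O(\Delta)$ of the spectral weight therefore lies within any fixed relative distance of $\Omega=c_sq$.

In this sense the scalar of [1] exists at all wavelengths, including those much shorter than the thermal one. As $\Delta\to0$ its velocity diverges, and it becomes the instantaneous massless field of (1). Apart from the relative error $O(\Delta)$, the only correction to the ideal-liquid response is the explicit polynomial in (17).

### 4.3 Faster than light

Let us now fix the wall and go to short distances. Define

$$
c_\infty^2=1+\gamma=1+\frac{n+1}{2n\Delta}>1 . \tag{23}
$$

*For every finite $\Delta$, the retarded response of $\epsilon$ to $A_0$ is not confined to any cone $|\mathbf x|\le ct$ with $c<c_\infty$. In particular, it does not vanish outside the light cone of the wall.*

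Indeed, set $s=c_\infty q$ and let $q\to\infty$. In (20) we have $\theta\to1$. In (21) the measure $d(\Psi^2)$ concentrates at the wall, so $I\to1$, while $E=O(1/q)$. It follows from (22) that $\mathcal V_q(c_\infty)\to0$. Thus $\Omega/q$ converges to $c_\infty$ in probability with respect to $\sigma_q$.

By (17) and (18), the retarded kernel at $t>0$ is, up to an overall sign,

$$
R(t,q)=\Big(\epsilon+p+\frac{q^2}{nv}\Big)q^2\int\frac{\sin\Omega t}\Omega\,d\sigma_q(\Omega).
$$

Consequently

$$
\lim_{\lambda\to\infty}\lambda^{-3}R(t/\lambda,\lambda q)=\frac{q^4}{nv}\,\frac{\sin c_\infty qt}{c_\infty q}. \tag{24}
$$

For $\lambda\ge1$ the rescaled kernel is bounded by $t\,q^2(\epsilon+p+q^2/nv)$. The convergence therefore holds in the sense of tempered distributions.

Suppose that $R$ were supported in $|\mathbf x|\le ct$. This cone is scale invariant, so the limit would be supported there too. But the right-hand side of (24) is an entire function of $\mathbf q$ of exponential type exactly $c_\infty t$. The Paley-Wiener-Schwartz theorem then requires $c\ge c_\infty$. The proof is unchanged if the source is independent of the compact directions.

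This contradicts the conclusion of [6] that propagation along the wall is causal for $n\ge2$. It does not exclude the family of modes with $\Omega/q\to1$ found there. The additional contribution sits at a special place: for $n=3$, the velocity (23) is exactly the one for which the apparent singularity of Eq. (2.7) of [6] lies on the wall.

There is also a geometric check. The cone (23) is the characteristic cone of the tensor $K\delta^\mu_\nu-K^\mu_\nu$, since

$$
\frac{K-K^1_1}{K-K^t_t}=1+\frac{y_c}{nf_c}=c_\infty^2 .
$$

The role of this tensor in the Dirichlet problem was identified by An and Anderson [14], in their proof of local well-posedness. Equation (24) shows that its cone appears in an observable of the liquid. When the wall is removed, $c_\infty\to1$.

### 4.4 Absence of the static pole

Is the accuracy of (19) in conflict with Section 2? It is not, because the pole in (3) compares longitudinal and transverse response, and Lagrangian (1) omits the transverse modes.

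To see this, replace $dt$ in (6) by $dt+a(r)e^{ikx^1}dx^2$. The linearized equation is

$$
(r^{n-2}f^2a')'=k^2r^{n-4}f\,a .
$$

The regular solution with $a(1)=1$ is positive and increasing. A static longitudinal source of this type is pure gauge and induces no $T^i{}_t$. The transverse response therefore measures $\chi_T-\chi_L$.

From $K^2{}_t=-f^{3/2}a'/2r^2$ we obtain $\chi_T-\chi_L=\sqrt{f_c}\,(a'/2a)_c$. Integrating the equation once, and using that $r^{n-4}f$ and $a$ increase, gives

$$
0\le\chi_T-\chi_L\le\frac{r_c-1}{2\sqrt{f_c}}\;q^2 . \tag{25}
$$

Thus $h_s=0$ at every wall position. This is expected for a liquid that supports vorticity [3, 4], and it agrees with the lattice constraint.

## 5. Conclusions. What remains of the superfluid?

Within the dual model, the effective scalar survives in a stronger form than was proposed in [1]. Its propagator is that of the ideal liquid with a relative error of at most $4\Delta$, uniformly in momentum and imaginary frequency. It is linearly stable at every wall position.

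The superfluid interpretation does not survive. The scalar is the sound mode of a normal liquid, and reflection positivity forbids the superfluid pole in lattice Yang-Mills theory itself. Moreover, the liquid on the wall transmits signals faster than light, so it cannot by itself be a causal relativistic medium.

The gravitational results are classical and linear. They concern the seven-dimensional metric at nonzero momentum, and not the other supergravity fields. We have not derived the identification of the near-horizon region with the lattice magnetic strings. Even the relation of this background to the deconfined phase of four-dimensional Yang-Mills theory has been questioned [15]. The result of Section 2 is independent of these reservations.

## References

1. H. Verschelde, V. I. Zakharov, *Effective scalar fields in Yang-Mills theories*, arXiv:1107.1393.
2. E. Witten, Adv. Theor. Math. Phys. **2** (1998) 505, hep-th/9803131.
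3. G. Compère, P. McFadden, K. Skenderis, M. Taylor, arXiv:1103.3022 and arXiv:1201.2678; C. Eling, A. Meyer, Y. Oz, arXiv:1201.2705.
4. I. Bredberg, C. Keeler, V. Lysov, A. Strominger, arXiv:1006.1902; D. Brattan, J. Camps, R. Loganayagam, M. Rangamani, arXiv:1106.2577.
5. J. de Boer, M. P. Heller, N. Pinzani-Fokeeva, arXiv:1504.07616.
6. D. Marolf, M. Rangamani, *Causality and the AdS Dirichlet problem*, arXiv:1201.1233.
7. T. Andrade, W. R. Kelly, D. Marolf, J. E. Santos, *On the stability of gravity with Dirichlet walls*, arXiv:1504.07580.
8. C. P. Herzog, A. Yarom, Phys. Rev. D **80** (2009) 106002, arXiv:0906.4810.
9. M. N. Chernodub, H. Verschelde, V. I. Zakharov, arXiv:1007.1879; H. Verschelde, V. I. Zakharov, arXiv:1012.4821 and arXiv:1106.4154.
10. K. Osterwalder, E. Seiler, Ann. Phys. **110** (1978) 440.
11. H. Kodama, A. Ishibashi, hep-th/0305147 and hep-th/0308128; A. Ishibashi, H. Kodama, hep-th/0305185 and arXiv:1103.6148.
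12. T. He, R. Loganayagam, M. Rangamani, A. Sivakumar, J. Virrueta, arXiv:2202.04079.
13. J. Walter, Math. Z. **133** (1973) 301.
14. Z. An, M. T. Anderson, arXiv:2505.07128.
15. G. Mandal, T. Morita, arXiv:1107.4048.
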